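# Full Conformal Ridge Regression Has Training-Conditional Coverage for Every Distribution

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the coverage of full conformal inference conditional on the training set. Existing guarantees for this quantity either enlarge the prediction set or restrict the distribution of the data. We show that for ridge regression, kernel ridge regression and least squares neither is necessary. For every distribution, dimension and sample size, the expected training-conditional coverage error is bounded, uniformly over the nominal level, by a power of $\mathbb E\min\{1,1/(n(1-h))\}$, where $h$ is the leverage of a sample point. Nothing is assumed about the response. The leverage condition is sharp: in the Gaussian linear model, full conformal least squares is training-conditionally valid if and only if $n-d\to\infty$. For bounded kernels we also find the optimal rate, on average over nearby sample sizes. Finally, we show that these results are not a consequence of convexity or stability. The full conformal LASSO can have coverage near zero for a constant fraction of training sets, even when the response has a bounded density.

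## 1 Introduction

Suppose that we observe i.i.d. training data $\mathcal D_n=\{(X_i,Y_i)\}_{i=1}^n$ and want a prediction set for the response $Y_{n+1}$ at a new point $X_{n+1}$. Full conformal inference (Vovk et al., 2005) adds a candidate pair $(X_{n+1},y)$ to the data and refits the model. It keeps $y$ unless the candidate's residual is among the largest $\alpha$ fraction. The resulting set satisfies $\mathbb P(Y_{n+1}\in\hat C_{\rm full})\ge1-\alpha$ for every distribution.

This guarantee averages over the training set. A user who trains once and predicts many times experiences instead the training-conditional coverage, $\mathbb P(Y_{n+1}\in\hat C_{\rm full}\mid\mathcal D_n)$. For split conformal inference, this quantity concentrates for every distribution (Vovk, 2012). For full conformal inference it need not. Bian and Barber (2023) construct an algorithm whose coverage is nearly zero on roughly an $\alpha$ fraction of training sets. They also observe large fluctuations in simulations of least squares with $d\approx n$.

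In the positive direction, Gibbs and Candès (2025) prove concentration for ridge regression, and for a class of robust losses, when $d/n$ converges to a constant. In that regime the fitted model does not converge, and they show that calibrating on the training residuals alone undercovers. Their analysis identifies the limiting law of the residuals. It requires a linear model, elliptical covariates built from independent sub-Gaussian coordinates, random coefficients and a noise density.

Conformal inference is attractive because it needs no such model. It is therefore natural to ask whether the method, as it is actually run with a standard high-dimensional regression, has a training-conditional guarantee that is as distribution-free as its marginal one.

In this article we show that it does for ridge regression, the classical full conformal regressor (Nouretdinov et al., 2001). The same holds for its kernel and unpenalized versions. The only obstruction is near-interpolation, meaning leverages within $O(1/n)$ of one. For example, with standardized covariates and a fixed regularization level, coverage concentrates for all distributions as long as $d=o(n^2)$. The response may be discrete, heavy-tailed or an arbitrary function of the covariates. We then show that the obstruction is real, which explains the simulations of Bian and Barber, and that the corresponding statement for the LASSO is false.

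## 2 What stability does and does not give

The general theory of training-conditional coverage rests on in-sample stability, the property that one additional observation changes a typical fitted value only slightly. Liang and Barber (2025) show that stability gives a lower bound on coverage once the residual threshold is inflated by an additive constant. Amann (2025) extends this to general scores. He removes the inflation when the test score has a conditional density whose supremum is stochastically bounded. Further bounds under stability and regularity conditions appear in Pournaderi and Xiang (2024) and Liang et al. (2026).

Each of these arguments needs a scale, supplied by the inflation or by the density, against which changes in the residuals are small. Full conformal inference itself has no scale, since it uses only the *order* of the residuals. For a general distribution, many residuals may be nearly tied, at many different scales. Arbitrarily small changes can then rearrange them completely. Section 5 shows that this can destroy coverage.

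We therefore study the order directly. Our tools come from the study of linear threshold functions: the Littlewood–Offord inequality (Erdős, 1945), the noise stability of weighted majority (Peres, 2004), and the "critical index" device of exposing the heaviest variables first (Servedio, 2007; Diakonikolas et al., 2014). Those results do not apply as they stand, because a ridge residual is a rational function of the sample whose degree can be of order $n$.

## 3 Setting and assumptions

The pairs $(X_i,Y_i)$ are i.i.d. from an arbitrary distribution $P$ on $\mathcal H\times\mathbb R$. Here $\mathcal H$ is $\mathbb R^d$ or a separable Hilbert space, so kernel methods are included. The fit on a finite set $S$ of observations solves

$$\min_{\beta}\ \sum_{i\in S}(Y_i-\langle X_i,\beta\rangle)^2+\lambda\|\Pi\beta\|^2 .$$

The penalty $\lambda\ge0$ is deterministic and $\Pi$ is an orthogonal projection. Ridge regression has $\Pi=I$, and other choices leave an intercept or other features unpenalized. All of $P$, $\mathcal H$, $\Pi$ and $\lambda$ may depend on $n$. The residual vector is unique and has the form $r=MY$, where $0\preceq M\preceq I$ depends only on the covariates.

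Consider the fit on points $1,\dots,n+1$. With $\vartheta$ an independent uniform variable on $[0,1]$, the usual smoothed conformal p-value is

$$\hat p=\frac{\#\{i\le n+1:|r_i|>|r_{n+1}|\}+\vartheta\,\#\{i\le n+1:|r_i|=|r_{n+1}|\}}{n+1}.$$

The training-conditional miscoverage and its largest error are

$$F_n(\alpha):=\mathbb P(\hat p\le\alpha\mid\mathcal D_n),\qquad \Delta_n:=\sup_{\alpha\in[0,1]}|F_n(\alpha)-\alpha| .$$

The non-randomized set $\hat C_{\rm full}$ corresponds to $\vartheta=1$. Its training-conditional coverage is thus at least $1-\alpha-\Delta_n$. If ties have probability zero, it is also at most $1-\alpha+\Delta_n+1/(n+1)$.

Our bounds depend on $P$ only through the leverage $h:=1-M_{11}$ in this fit. Define

$$\kappa_n:=\mathbb E\min\Big\{1,\frac1{n(1-h)}\Big\}\in[1/n,1].$$

**Additional notation:** Constants in $O(\cdot)$ are absolute unless stated otherwise. We use the convention $\operatorname{sgn}(0)=0$. A *swap* replaces one observation by another.

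## 4 Results

### 4.1 Distribution-free coverage

We begin by isolating the only way in which coverage can fail to concentrate. Take two training points $a,b$ and two independent test points $p,q$. Fit once with $p$ and once with $q$. We say that there is a *crossing* if

$$|r_a|\le|r_p|\le|r_b|\ \text{ in the first fit},\qquad |r_b|\le|r_q|\le|r_a|\ \text{ in the second},$$

and $|r_a|\ne|r_b|$ in at least one of them. So the swap reverses the order of two residuals while the swapped point lies between them. Let $\pi_n$ be the probability of this event.

**Lemma 1.** *For any symmetric algorithm, $\mathbb E[\Delta_n^3]\le3\sqrt{\pi_n}+3/n$.*

The requirement that the swapped point lie between $a$ and $b$ is essential. It lets us ignore the influence of all other points, over which we have no control.

Our next lemma shows that a small pool of observations interacts through a linear system with weak couplings.

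**Lemma 2.** *Let $1\le m\le n-1$ and $0<\eta\le1/(4m+4)$. Among $n+1+m$ i.i.d. observations, single out $a,b$ and a pool $U$ of $2m$ others. For $T\subseteq U$, let $r(T)$ denote the residuals of the fit that omits $U\setminus T$. With probability at least $1-(2m+2)^2\kappa_n/\eta^2$, there are numbers $\rho_i$ and $A_{ij}$, with $|A_{ij}|\le2\eta$, such that for every $T$,*

$$r_i(T)=\rho_i-\sum_{j\in T\cup\{a,b\}}A_{ij}\,r_j(T),\qquad i\in T\cup\{a,b\}.\tag{1}$$

The main step is that crossings are rare in every such system, whatever the values of $\rho$ and $A$.

**Lemma 3.** *Let $L$ be a large integer, $m=L^4$ and $\eta=L^{-20}$. Fix any system (1) with $|U|=2m$ and $|A_{ij}|\le2\eta$. Let $T$ be a uniformly random $m$-subset of $U$, and let $p\in T$ and $q\in U\setminus T$ be uniform. Then $r(T)$ and $r(T\cup\{q\}\setminus\{p\})$ form a crossing with probability $O(L^{-1/8})$.*

*Proof sketch.* We first condition on all points whose residuals are not close to $|r_a|$, since they cannot play the role of $p$ or $q$. The gap $|r_b|/|r_a|-1$ is then nearly linear in the remaining membership indicators. A Littlewood–Offord argument shows that its sign is stable, unless all its coefficients are nearly equal.

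In the exceptional case the linear part may cancel, because the sample size is fixed, and nonlinear terms may dominate. We then use the gap as a control variate. Subtracting a multiple of it from any other gap centers that gap's coefficients, so the Littlewood–Offord argument applies to the difference. This bounds the second differences of the original gap along the swaps that could be crossings. An integration by parts on the discrete cube finishes the proof. ∎

Combining the three lemmas gives our main result.

**Theorem 1.** *There are absolute constants $C,c>0$ such that for every $P$, $n$, $\lambda$ and $\Pi$,*

$$\mathbb E[\Delta_n^3]\le C\kappa_n^{\,c}.$$

*In particular, $\Delta_n\to0$ in probability whenever $n(1-h)\to\infty$ in probability.*

The proof gives $c=1/784$, which we have not tried to optimize. The theorem should be read as a statement of uniform convergence, and we return to rates in Section 4.3. The following bounds make the condition explicit.

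**Corollary 1.** *Whatever the law of $Y$ given $X$:*

1. *Ridge regression with $\lambda=(n+1)\tau>0$ has $\kappa_n\le1/n+\mathbb E\min\{1,\|X\|^2/(n^2\tau)\}$.*
2. *If $\mathcal H=\mathbb R^d$, then $\kappa_n\le2(d+1)/n$ for all $\lambda\ge0$.*
3. *If $X\sim N(0,I_d)$ and $d<n-1$, then least squares has $\kappa_n\le1/(n-d-1)$.*

By part 1, ridge regression is valid whenever $\|X\|^2/(n^2\tau)\to0$ in probability. This contains the full conformal half of Theorem 2 of Gibbs and Candès (2025), in whose setting $\|X\|^2=O_{\mathbb P}(n)$. It covers kernel ridge regression with a bounded kernel, uniformly over all distributions, for any $\tau\gg n^{-2}$. For a fixed $P$ and fixed $\tau$, it requires no assumption at all.

Some tuning also needs no conformal correction. Suppose the penalty or kernel is chosen from a finite list by any rule that uses only $\mathcal D_n$. Then $\mathbb E[\Delta_n^3]$ is at most the sum of the bounds for the candidates.

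### 4.2 The interpolation threshold

The condition $n(1-h)\to\infty$ cannot be weakened, even in the most classical model.

**Theorem 2.** *Let $X\sim N(0,I_d)$ with $1\le d\le n$, and let $Y=X^\top\beta^*+\epsilon$ with independent Gaussian noise of positive variance. For least squares, $\Delta_n\to0$ in probability if and only if $n-d\to\infty$. If $n-d$ is constant, then for each $\alpha\in(0,1)$ there is $\delta>0$ such that $\mathbb P(F_n(\alpha)>\alpha+\delta)\ge\delta$ for all large $n$.*

### 4.3 The optimal rate for typical sample sizes

Much of the loss in Theorem 1 comes from holding the sample size exactly fixed. If we average over nearby sample sizes, we can identify the correct order.

**Theorem 3.** *Consider ridge regression with $\lambda>0$ and $\|X\|^2\le B\lambda$ almost surely. Holding $P$ and $\lambda$ fixed in the sum,*

$$\sum_{n\le k\le n+\sqrt n}\mathbb E[\Delta_k^3]\le C_B,$$

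*where $C_B$ depends only on $B$. Conversely, there is an example with $d=B=1$ in which $\mathbb P(\Delta_k\ge1/3)\ge c/\sqrt k$ for every even $k$ and an absolute $c>0$.*

Thus an error of constant size has probability $O(n^{-1/2})$ at typical sample sizes, and this order is attained. Unlike split conformal inference, full conformal ridge regression admits no exponential bound on $\Delta_n$ that holds for all distributions. We do not know whether the rate $n^{-1/2}$ holds at every sample size.

## 5 The full conformal LASSO

Gibbs and Candès (2025) conjecture that in their model the LASSO behaves like ridge regression. Without a model, the two methods differ sharply.

**Theorem 4.** *Fix $\alpha\in(0,1)$ and an integer $k>1/\alpha$. For each $n$ and each positive penalty level, there is a distribution with $d=O_k(n^4)$, and with $Y\sim\mathrm{Uniform}[2,3]$ independent of $X$, under which the full conformal LASSO satisfies*

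$$\mathbb P\Big(\mathbb P(Y_{n+1}\in\hat C_{\rm full}\mid\mathcal D_n)\le n^{-2}\Big)\ge\frac1k-o(1).$$

The proof encodes the modular sum of Bian and Barber (2023) in the design matrix. With high probability every fitted value is close to $Y_i-1$, so the LASSO is stable in this example. Hence stability and a bounded response density together do not make the uninflated set valid, as Liang and Barber (2025) suspected. The failure is caused by near-ties among the residuals, which is exactly what Theorem 1 shows to be harmless for ridge regression.

## A Notation and basic identities

We attach an independent uniform label to each observation. In a given fit we write $i\succ j$ if $|r_i|>|r_j|$, or if $|r_i|=|r_j|$ and $i$ has the larger label.

We use three facts about $M$.

**(M1)** Since $0\preceq M\preceq I$, we have $\sum_iM_{ij}^2\le M_{jj}\le1$.

**(M2)** The minimum of the objective for a response vector $y$ is $y^\top My$. Taking $y=e_j$ shows that $M_{jj}$ can only increase when other observations are added. For ridge regression, comparison with the fit on $j$ alone gives $1/M_{jj}\le1+\|X_j\|^2/\lambda$.

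**(M3)** Delete a set $D$ of observations, and extend the new residual vector by zero on $D$. The result equals $M(Y-w)$ for some $w$ supported on $D$. Indeed, if the responses on $D$ are replaced by their predictions from the smaller fit, then that fit also minimizes the full objective. In particular, when $M_{jj}>0$, deleting $j$ changes $r_i$ to $r_i-M_{ij}r_j/M_{jj}$.

## B Proofs for Section 4.1

### B.1 Proof of Lemma 1

Let $R$ be the number of training points ranked above the test point by $\succ$. Given the unlabelled data, $(R+\vartheta)/(n+1)$ has the same law as $\hat p$. By Jensen's inequality it suffices to treat this version of $\hat p$, conditioning on the training labels as well as on $\mathcal D_n$.

Let $\hat p,\hat p'$ be the p-values of the test points $p,q$, and let $R,R'$ be their counts. The p-values are uniform, and are independent given the labelled training set. So

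$$\mathbb E\int_0^1(F_n(\alpha)-\alpha)^2d\alpha=\tfrac23-\mathbb E\max(\hat p,\hat p')=\tfrac16-\tfrac12\mathbb E|\hat p-\hat p'|.$$

Since $F_n$ is nondecreasing with values in $[0,1]$, the integral is at least $\Delta_n^3/3$. Also $|\hat p-\hat p'|\ge(|R-R'|-1)/(n+1)$. Hence, for $\epsilon\ge0$,

$$\mathbb E|R-R'|\ge n(\tfrac13-2\epsilon)\quad\Longrightarrow\quad\mathbb E[\Delta_n^3]\le3\epsilon+3/n.\tag{2}$$

For a training point $l$, let $I_l=\mathbf 1\{l\succ p\}$ in the fit with $p$, and $I'_l=\mathbf 1\{l\succ q\}$ in the fit with $q$. Let $N_\pm=\#\{l:I_l-I'_l=\pm1\}$. Then

$$|R-R'|=N_++N_--2\min(N_+,N_-).$$

If $b$ is counted in $N_+$ and $a$ in $N_-$, then there is a crossing. The last condition in the definition holds because the labels of $a$ and $b$ are the same in both fits. So $\mathbb E\min(N_+,N_-)\le(\mathbb EN_+N_-)^{1/2}\le n\sqrt{\pi_n}$.

Now fix the training points other than $l$. Order each pair from $\{l,p,q\}$ using the fit that contains that pair. This defines an exchangeable tournament on three vertices, and $I_l\ne I'_l$ exactly when $l$ has out-degree one. Every such tournament has a vertex of out-degree one, so $\mathbb P(I_l\ne I_l')\ge1/3$. Thus (2) applies with $\epsilon=\sqrt{\pi_n}$. ∎

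### B.2 Proof of Lemma 2

Let $M$ and $r$ refer to the fit on all $n+1+m$ points, and put $V=U\cup\{a,b\}$. For $i\ne j$, exchangeability and (M1) give $\mathbb E[M_{ij}^2\mid M_{jj}]\le M_{jj}/n$. By Markov's inequality and (M2),

$$\mathbb P\big(M_{jj}=0\text{ or }|M_{ij}|>\eta M_{jj}\big)\le\mathbb E\min\Big\{1,\frac1{n\eta^2M_{jj}}\Big\}\le\frac{\kappa_n}{\eta^2}.$$

Take a union bound over $i,j\in V$. Outside the exceptional event, $M_{VV}=(I+Q)\Lambda$, where $\Lambda$ is diagonal and $|Q_{ij}|\le\eta$. By the Neumann series, $A:=(I+Q)^{-1}-I$ has entries of size at most $2\eta$.

By (M3), $r(T)_V=r_V-(I+Q)\Lambda w$, with $w$ supported on $U\setminus T$. Multiply by $I+A$ and keep the rows in $T\cup\{a,b\}$. This gives (1) with $\rho=(I+A)r_V$. ∎

### B.3 Proof of Lemma 3

Put $K=L^{1/4}$. Let $T'$ be the set obtained from $T$ by the swap, and write $\nabla f=f(T')-f(T)$.

**Revealing indices.** A *functional* is an expression $f(T)=f_0-\sum_{j\in T}c_jr_j(T)$. To *reveal* $J\subseteq U$ means to observe $T_0=T\cap J$ and remove $J$ from $U$. We continue to write $U$ and $T$ for what remains.

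Solving (1) for $r_{T_0}$ and substituting leaves a system of the same form. The coefficients of any functional become

$$c_j-c_{T_0}^\top(I+A_{T_0T_0})^{-1}A_{T_0,j}=c_j+O(|T_0|\,\eta\,\|c\|_\infty).$$

This applies in particular to the rows of the system. At most $2m+2$ indices are ever eliminated. So the entries of $A$ stay $O(\eta)$, and the cumulative change in a coefficient vector $c$ is $O(m\eta\|c\|_\infty)$. We start by eliminating $a$ and $b$ in this way, which makes $r_a$ and $r_b$ functionals.

Our choices of what to reveal depend only on earlier observations. Given the history, $T$ is therefore uniform among the subsets of $U$ of a known size. Given also that $p,q\in U$, the swap is uniform within $U$.

**Step 1: reduction to nearly equal residuals.** At any stage let $\mu=\max_{j\in U}|\rho_j|$. For all $T\subseteq U$ and $i\in T\cup\{a,b\}$ we have $|r_i(T)-\rho_i|\le\epsilon\mu$, with $\epsilon=O(m\eta)$. A crossing with $p,q\in U$ therefore forces

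$$\big||\rho_i|-|\rho_a|\big|\le4\epsilon\mu\tag{3}$$

for $i=p,q,b$. Reveal indices $i\in U$ that violate (3), one at a time, updating $\rho$ and $\mu$. Stop when none is left or when $|U|=L^3$. If the swap is a crossing, neither $p$ nor $q$ is ever revealed.

The event that we stop with $|U|=L^3$ and $p\in U$ has probability at most $L^3/m=1/L$. The fraction $|T|/|U|$ is a martingale started at $1/2$, with increments at most $1/(|U|-1)$. So it ends outside $[1/3,2/3]$ with probability $O(L^{-3})$. We discard both events. Later steps reveal only $O(L^2)$ indices, so from now on

$$|U|\ge L^3/2,\qquad|T|/|U|\in[1/4,3/4].$$

If $\mu=0$, then $r_a$ and $r_b$ are constant and no crossing is possible. The same conclusion holds if $b$ violates (3). Otherwise $\rho_a\neq 0$ and $|\rho_i|=(1+O(m\eta))|\rho_a|$ for all $i\in U\cup\{b\}$.

After changing the signs of rows and columns, we may assume that these $\rho_i$, $\rho_a$ and the corresponding residuals are positive. Put $z_i=r_i/r_a$. Substituting $\rho_a=r_a+\sum_{j\in T} A_{aj}r_j$ into row $i$ gives

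$$z_i=\frac{\rho_i}{\rho_a}-\sum_{j\in T}\Big(A_{ij}-\frac{\rho_i}{\rho_a}A_{aj}\Big)z_j .$$

This is again a system with entries $O(\eta)$, and all further functionals are taken with respect to it. Let $\xi_i=z_i-1$. Then $\xi_i=O(m\eta)$ for every $T$ and $i\in T$. A crossing means that

$$0\le\xi_p(T)\le\xi_b(T),\qquad\xi_b(T')\le\xi_q(T')\le0,\qquad\nabla\xi_b\ne0.\tag{4}$$

**Step 2: anti-concentration.** For a functional with coefficients $c$, fix a median $\bar c$. Let $\delta_1\ge\delta_2\ge\cdots$ be the ordered values of $|c_j-\bar c|$, $j\in U$. Call the functional *spread* if $\delta_1\ge\|c\|_\infty/10$.

**Lemma 4.** *Suppose that at each stage a rule either halts or names a spread functional. We can reveal at most $L^2$ indices so that the following event has probability $O(1/K)$: the rule has not halted, and the last functional named satisfies $|\nabla f|>|f(T)|/K$.*

*Proof.* We proceed in rounds. Let $f$ be the functional named in the current round, and let $J$ index $\delta_1,\dots,\delta_L$. Call the round *successful* if $|\nabla f|\le|f(T)|/K$ for every swap within $U\setminus J$. If $\delta_1=0$, then $f$ is constant and we stop with a success, so assume $\delta_1>0$.

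Since $z_j=1+O(m\eta)$ and $m^2\eta=L^{-12}$, we have uniformly in $T$

$$f(T)=\ell(T)+O(L^{-12}\delta_1),\qquad\ell(T):=f_0-\bar c\,|T|-\sum_{j\in T}(c_j-\bar c).$$

The size $|T|$ is fixed. So a swap within $U\setminus J$ has $|\nabla f|\le2\delta_L+O(L^{-12}\delta_1)$.

*Case (i): $\delta_L\ge L^{-6}\delta_1$.* Such swaps have $|\nabla f|\le3\delta_L$. Match each $j\in J$ to a distinct index outside $J$ whose coefficient lies weakly on the other side of $\bar c$. The coefficients in each pair then differ by at least $\delta_L$.

Call a pair split if exactly one of its members is in $T$. The number $s$ of split pairs has mean at least $3L/8$ and variance $O(L)$. So $s\ge L/4$ with probability $1-O(1/L)$.

Condition on which pairs are split and on $T$ outside these pairs. The choices within the split pairs are then independent fair coins. Erdős's inequality states that a random signed sum of $s$ numbers, each of modulus at least one, lies in a given open interval of length two with probability at most $\binom{s}{\lfloor s/2\rfloor}2^{-s}\le s^{-1/2}$. Hence

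$$\mathbb P(|\ell(T)|\le4K\delta_L)=O(K/\sqrt L)=O(1/K).$$

Outside this event the round is successful. We stop without revealing anything further.

*Case (ii): $\delta_L<L^{-6}\delta_1$.* Swaps within $U\setminus J$ now have $|\nabla f|=O(L^{-6}\delta_1)$. Let $\ell_J$ be defined like $\ell$, but with the sum restricted to $T\cap J$. Then $f=\ell_J+O(L^{-2}\delta_1)$.

Condition on the membership of all indices of $J$ other than the one attaining $\delta_1$. That index lies in $T$ with probability in $[1/5,4/5]$, and the two resulting values of $\ell_J$ differ by $\delta_1$. So $|\ell_J|\ge\delta_1/2$ with probability at least $1/5$, and on this event the round is successful. We reveal $J$, stop if this event occurred, and otherwise start a new round.

Run at most $L$ rounds. The probability of ending with neither a halt nor a success is at most $O(1/K)+(4/5)^L$. The sets $J$ contain at most $L^2$ indices in total, so the random swap involves one of them with probability $O(1/L)$. ∎

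**Step 3: two applications of Lemma 4.** First let the rule name $\xi_b$ when it is spread, and halt otherwise. By (4), a crossing has $|\nabla\xi_b|>|\xi_b(T)|/K$. So crossings for which the rule does not halt have probability $O(1/K)$. Crossings that involve one of the revealed indices have probability $O(1/L)$.

It remains to treat a stage at which the rule halts, and we fix such a stage. Let $c_*$ be a coefficient of $\xi_b$ of largest modulus, and put $g=\xi_b/c_*$. Because $\xi_b$ is not spread, the coefficients of $g$ lie in $[4/5,1]$. They stay in $[1/2,2]$ under any further revealing. Also $|\xi_b|\le|g|$, since $c_*=O(\eta)$.

For the second application, fix $i\in U$ and condition on $i\in T$. After $i$ is eliminated, $\xi_i$ is a functional with coefficients $O(\eta)$. At each stage, let $\sigma=O(\eta)$ be a median of the ratios of the coefficients of $\xi_i$ to those of $g$. Zero is a median of the coefficients of $\xi_i-\sigma g$, so this functional is spread. Let the rule name it.

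Lemma 4 now gives the following for uniform $T$, uniform $i\in T$, and a uniform swap not involving $i$. With probability $1-O(1/K)$,

$$|\nabla\xi_i|\le|\xi_i(T)|/K+O(\eta)\big(|g(T)|+|\nabla g|\big).\tag{5}$$

The revealing in this second application serves only to prove (5). We return to the halted stage.

**Step 4: integration by parts.** Draw $T$ and $L$ disjoint uniform swaps. Name the two members of the $j$-th swap $j^+$ and $j^-$ at random, and let $x_j\in\{\pm1\}$ record which one is in $T$. Given the named pairs and the rest of $T$, the vector $x$ is uniform on $\{\pm1\}^L$.

For a function $\phi$ of $x$, let $D_j\phi$ be its value at $x_j=1$ minus its value at $x_j=-1$. On an edge of the cube in direction $j$, let $g^\pm$ be the values of $g$ at the two endpoints. Let $\xi_j^\pm$ be the value of $\xi_{j^\pm}$ at the endpoint where $j^\pm$ is present. Define

$$\gamma_j=|D_jg|+|\xi_j^+|+|\xi_j^-|+|g^+|/K,\qquad w_j=D_jg/\gamma_j\in[-1,1],$$

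with $0/0=0$. The weight $w_j$ does not depend on $x_j$.

Put $G=\operatorname{sgn}(g)$. We always have $w_jD_jG\ge0$. If the edge is a crossing, then (4) gives $|g^+|+|g^-|=|D_jg|>0$ and $|\xi_j^\pm|\le|g^\pm|$. In that case $\gamma_j\le3|D_jg|$, and so $w_jD_jG\ge1/3$.

Next, $\mathbb E[w_jD_jG]=2\,\mathbb E[x_jw_jG]$, and $\mathbb E[x_jx_kw_jw_k]=\frac14\mathbb E[D_kw_j\,D_jw_k]$ for $j\ne k$. By the Cauchy–Schwarz inequality,

$$\mathbb P(\text{crossing})\le\frac6L\,\mathbb E\Big[G\sum_jx_jw_j\Big]\le6\Big(\frac1L+\mathbb E|D_2w_1\,D_1w_2|\Big)^{1/2}.\tag{6}$$

Consider the square through $x$ spanned by directions $1$ and $2$. Apply (5) to each of its four edges, taking $i$ to be the present member of the other pair. All four inequalities hold with probability $1-O(1/K)$. Assume that they do.

Let $H$ be the largest value of $\gamma$ on the four edges. If $H=0$, all four weights vanish, so assume $H>0$. On the square we have $|\xi_1^\pm|,|\xi_2^\pm|\le H$, $|D_1g|,|D_2g|\le H$, and $|g|\le(K+1)H$. So (5) gives

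$$|D_2\xi_1^\pm|,\ |D_1\xi_2^\pm|=O(H/K).$$

Reveal all indices other than $1^\pm$ and $2^\pm$. Then $g=g_0-c_uz_u-c_vz_v$, where $u$ and $v$ are the present members of the two pairs and $|c_u|,|c_v|\le2$. Taking second differences,

$$|D_1D_2g|\le2\sum_\pm\big(|D_2\xi_1^\pm|+|D_1\xi_2^\pm|\big)=O(H/K).$$

By symmetry, suppose that $H$ is attained in direction $1$. The last two displays, together with $|D_2g|/K\le H/K$, give $|D_2\gamma_1|=O(H/K)$. Thus both the numerator and the denominator of $w_1$ change by $O(H/K)$ across the square, while the denominator equals $H$ on one side. It follows that $|D_2w_1|=O(1/K)$.

Since all differences of weights are at most $2$, we obtain $\mathbb E|D_2w_1\,D_1w_2|=O(1/K)$. So (6) is $O(K^{-1/2})=O(L^{-1/8})$. This dominates the probabilities discarded in Steps 1 and 3. ∎

### B.4 Proofs of Theorem 1 and Corollary 1

Take $L=\lfloor\kappa_n^{-1/49}\rfloor$, $m=L^4$ and $\eta=L^{-20}$. We may assume that $L$ is large, as otherwise the theorem is trivial. Since $\kappa_n\ge1/n$, we have $m\le n-1$.

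In Lemma 2, the fit associated with an $m$-subset $T$ uses exactly $n+1$ points. By exchangeability, a uniform swap is a crossing with probability $\pi_n$. Lemmas 2 and 3 give

$$\pi_n=O(L^{48}\kappa_n+L^{-1/8})=O(\kappa_n^{1/392}).$$

Theorem 1 follows from Lemma 1.

Part 1 of the corollary is (M2). For part 2, the leverages sum to at most $d$, so $\kappa_n\le2/n+\mathbb P(h>1/2)\le2(d+1)/n$. For part 3, $1-h\sim\mathrm{Beta}(\frac{n+1-d}2,\frac d2)$, so $\mathbb E[1/(1-h)]=(n-1)/(n-d-1)$. ∎

## C Proof for Section 4.2

Sufficiency in Theorem 2 follows from Corollary 1. By passing to a subsequence, it remains to treat the case where $n-d$ is constant.

By rotational invariance, $r/\|r\|$ is uniform on the sphere in $\mathbb R^{n+1}$. So there is $c_\alpha>0$ such that, with probability tending to one, more than $\alpha(n+1)$ of the $r_i^2$ exceed $c_\alpha\|r\|^2/n$. On that event, $\hat p\le\alpha$ implies $r_{n+1}^2>c_\alpha\|r\|^2/n$.

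Let $\mathbf X$ be the training design and $s$ its smallest singular value. Since $M$ is a projection,

$$r_{n+1}^2\le M_{n+1,n+1}\|r\|^2,\qquad\frac1{M_{n+1,n+1}}=1+X_{n+1}^\top(\mathbf X^\top\mathbf X)^{-1}X_{n+1}\ge\frac{Z^2}{s^2}.$$

Here $Z$ is the component of $X_{n+1}$ along the corresponding singular vector, which is standard normal given $\mathcal D_n$. Therefore $F_n(\alpha)\le s\sqrt{n/c_\alpha}+o_{\mathbb P}(1)$.

By Chen and Dongarra (2005, Theorem 5.5), when $n-d$ and $x$ are fixed, the condition number of $\mathbf X$ exceeds $xn$ with probability bounded away from zero. The largest singular value is at most $3\sqrt n$ with probability tending to one. Taking $x$ large gives $\liminf\mathbb P(F_n(\alpha)\le\alpha/2)>0$. Since $\mathbb EF_n(\alpha)=\alpha$, the quantity $\mathbb E(F_n(\alpha)-\alpha)_+$ is bounded away from zero, which proves the claim. ∎

## D Proofs for Section 4.3

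In this section $C$ depends only on $B$. By (M2), $1/M_{jj}\le\bar B:=1+B$ in every fit.

### D.1 Reduction to deleting one point

Let $\pi'_k$ be the probability that $b\succ j\succ a$ in a fit on $k+2$ points, while $a\succ b$ after $j$ is deleted.

**Lemma 5.** $\mathbb E[\Delta_k^3]\le6\pi'_k+3/k$.

*Proof.* We use the notation of Section B.1. In the fit containing both test points, let $s_{uv}=1$ if $u\succ v$ and $s_{uv}=-1$ otherwise. Exchanging $p$ with $q$, and then $l$ with $p$, gives

$$\tfrac1k\mathbb E|R-R'|\ge\mathbb E[s_{qp}(I_l-I'_l)]=2\,\mathbb E[s_{qp}I_l]=\mathbb E[(s_{qp}-s_{ql})I_l].$$

The right side equals $2\,\mathbb P(l\succ q\succ p,\ I_l=1)-2\,\mathbb P(p\succ q\succ l,\ I_l=1)$. This is $2(\frac16-\pi_k')-2\pi'_k$, so (2) applies with $\epsilon=2\pi_k'$. ∎

### D.2 A Poisson estimate

Fix the points $a,b$, and let the other observations form a Poisson process $\Xi$ with intensity $nP$. Write $\mathbb E_j$ for expectation over $\Xi$ combined with integration of an extra point $j$ against $nP$. Superscripts $+$ and $-$ refer to the fits with and without $j$, and $D_j$ is the change caused by adding $j$.

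The Mecke formula states that $\mathbb E_j\phi(\Xi+j,j)=\mathbb E\sum_{j\in\Xi}\phi(\Xi,j)$. For bounded $w_j(\Xi)$ and $G(\Xi)$, put

$$\delta(w)=\sum_{j\in\Xi}w_j(\Xi-j)-n\int w_j(\Xi)\,dP(j).$$

The Mecke formula yields the standard duality and isometry (Last, 2016),

$$\mathbb E_j[w_jD_jG]=\mathbb E[G\,\delta(w)],\qquad\mathbb E[\delta(w)^2]=\mathbb E_j[w_j^2]+\mathbb E_{j,k}[D_kw_j\,D_jw_k].\tag{7}$$

Fix $v=e_a\pm e_b$. Put $f=v^\top r$, $u=Mv$ and $s_i=\operatorname{sgn}(u_i)$. The vector $u$ is the residual vector for the response $v$. So (M3) gives

$$D_jf=u_j^+r_j^+/M_{jj}^+,\qquad D_ju_i=M_{ij}^+u_j^+/M_{jj}^+.$$

Let $\phi_{ij}$ indicate that deleting $j$ changes $s_i$.

**Lemma 6.** $\mathbb E\sum_{i\ne j\in\Xi}|M_{ij}|\phi_{ij}\le Cn$.

*Proof.* By the Mecke formula and the expression for $D_ju_i$, the left side is at most

$$\mathbb E_j\sum_{i\in\Xi}\frac{M^+_{ij}}{M^+_{jj}}\,s_j^+\,(s_i^+-s_i^-).$$

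The part containing $s_i^+$ equals $\mathbb E\sum_{i\ne j\in\Xi}s_iM_{ij}s_j/M_{jj}$. The omitted diagonal terms are nonnegative and $\|M\|_{op}\le1$, so this is at most $\bar Bn$.

For the other part, let $\Sigma=\lambda I+\sum_{i\in\Xi\cup\{a,b\}}X_iX_i^\top$, so that $M^+_{ij}/M^+_{jj}=-\langle X_i,\Sigma^{-1}X_j\rangle$. This part is then at most $\mathbb E[n\int|\langle\beta,X\rangle|\,dP]$, where $\beta=\Sigma^{-1}\sum_{i\in\Xi}s_i^-X_i$.

We have $\langle\beta,\Sigma\beta\rangle\le|\Xi|$. Hence $\sum_{i\in\Xi}|\langle\beta,X_i\rangle|\le|\Xi|$ and $\|\beta\|^2\le|\Xi|/\lambda$. It follows that

$$n\int|\langle\beta,X\rangle|\,dP\le|\Xi|+W\sqrt{|\Xi|/\lambda},\qquad W:=\sup_{\|\theta\|\le1}\Big(n\int|\langle\theta,X\rangle|\,dP-\sum_{i\in\Xi}|\langle\theta,X_i\rangle|\Big).$$

Condition on $|\Xi|$, whose variance is $n$. Symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.12) give $\mathbb EW^2=O(n\,\mathbb E\|X\|^2)\le Cn\lambda$. The claim follows from the Cauchy–Schwarz inequality. ∎

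### D.3 Proof of Theorem 3

Let $\mathcal E$ be the event that $|r_a^+|\le|r_j^+|\le|r_b^+|$ and $\operatorname{sgn}(r_a^2-r_b^2)$ changes when $j$ is deleted, with $|r_b^-|\le|r_a^-|$. It contains the event that defines $\pi'_k$. For $n\le k\le n+\sqrt n$, the probability that $|\Xi|=k-1$ is at least a constant multiple of $n^{-1/2}$. By Lemma 5, it therefore suffices to prove that $\mathbb E_j\mathbf 1_{\mathcal E}\le C\sqrt n$, uniformly in $a,b$.

By (M1) and the Mecke formula, the event $\bar B(|M^+_{aj}|+|M^+_{bj}|)>1/10$ has $\mathbb E_j$-measure at most $C$. On the rest of $\mathcal E$, (M3) gives $r_j^+\ne0$ and $0.9|r_j^+|\le|r_a^+|\le|r_j^+|$. Also $\operatorname{sgn}(f)$ changes for one of the two choices of $v$. We bound the contribution of each choice separately.

Fix an odd Lipschitz function $\psi$ with $0\le\psi\le1$ on $(0,\infty)$. Take it equal to one on $[1/2,2]$ and zero unless $1/4\le|x|\le4$. For $t\in2^{\mathbb Z}$, let

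$$w^t_j=s_j^+\,\psi(r_j^+/t),\qquad\chi^t=|\psi(r_a/t)|,\qquad G^t=\chi^t\operatorname{sgn}(f).$$

Each term $w^t_j\,(\chi^t)^+D_j\operatorname{sgn}(f)$ is nonnegative. On the event being bounded, the term with $|r_j^+|/t\in[1,2)$ is at least one. So the contribution is at most

$$\sum_t\mathbb E_j[w_j^tD_jG^t]+\sum_t\mathbb E_j|w_j^tD_j\chi^t|.$$

For each $j$, only $O(1)$ of the $w_j^t$ are nonzero, and (M3) gives $|w_j^tD_j\chi^t|\le C|M_{aj}^+|$. By (M1), the second sum is at most $C\,\mathbb E\sum_{j\in\Xi}|M_{aj}|\le C\sqrt n$.

Since $\sum_t(G^t)^2=O(1)$, the identities (7) bound the first sum by

$$C\Big(n+\mathbb E_{j,k}\sum_t|D_kw^t_j\,D_jw^t_k|\Big)^{1/2}.$$

We claim that, in the fit containing both $j$ and $k$,

$$\sum_t|D_kw^t_j\,D_jw^t_k|\le C\big(M_{jk}^2+|M_{jk}|(\phi_{jk}+\phi_{kj})\big).$$

Only $O(1)$ values of $t$ contribute, so this is clear if $\bar B|M_{jk}|>1/2$. Suppose instead that $\bar B|M_{jk}|\le1/2$ and both differences are nonzero. Then (M3) gives $|r_j|\le4t+|r_k|/2$ and $|r_k|\le4t+|r_j|/2$. Both residuals are thus at most $8t$. Hence $|D_kw_j^t|\le2\phi_{jk}+C|M_{jk}|$, and likewise with $j$ and $k$ exchanged.

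Finally, $\phi_{jk}\phi_{kj}=0$. Otherwise we would have $|u_j|\le|u_k|/2$ and $|u_k|\le|u_j|/2$, so both would vanish and neither sign would change. This proves the claim. By (M1) and Lemma 6, its right side has $\mathbb E_{j,k}$-integral at most $Cn$. The upper bound follows.

For the converse, let $X$ be uniform on $\{\pm1\}$, $Y=1$ and $\lambda=1$. For even $k$, the training covariates sum to zero with probability at least $c/\sqrt k$. On this event $\hat\beta=X_{k+1}/(k+2)$. So the $k/2$ training points of sign opposite to the test point have strictly larger residuals than it does. Hence $\hat p\ge1/3$ for every test point, and $\Delta_k\ge1/3$. ∎

## E Proof for Section 5

By rescaling the covariates, we may take the objective to be $\frac12\sum_{i\le N}(Y_i-X_i^\top\beta)^2+\|\beta\|_1$, with $N=n+1$. Each observation draws a category $u$ uniformly from $\{1,\dots,kn^3\}$. Let $\bar u\in\{0,\dots,k-1\}$ be its residue modulo $k$. All congruences below are modulo $k$. The covariates are indexed by a category $v$ and an integer $0\le s\le kN$:

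$$X_{(v,s)}=\mathbf 1\{u=v\}+\epsilon\Big(2s\bar u-\frac{s^2+\frac12\mathbf 1\{v\equiv s\}}N\Big).$$

We take $\epsilon>0$ sufficiently small, and allow the constants in $O(\cdot)$ to depend on $n$ and $k$.

Suppose that the $N$ categories are distinct. Comparison with $\beta=0$ shows that $\|\hat\beta\|_1$ and $\|r\|$ are $O(1)$. The optimality conditions state that $|\sum_jX_{j,(v,s)}r_j|\le1$, and that this sum equals one when $\hat\beta_{(v,s)}>0$.

Taking $v=u_i$ gives $r_i\le1+O(\epsilon)$. Since $Y_i\ge2$, the $i$-th fitted value is at least $1-O(\epsilon)$. That fitted value equals $\sum_s\hat\beta_{(u_i,s)}+O(\epsilon)$, so some $\hat\beta_{(u_i,s)}$ is positive. Thus

$$\max_s\sum_jX_{j,(u_i,s)}\,r_j=1\qquad\text{for every }i.$$

This first gives $r_i=1+O(\epsilon)$ for all $i$. Substituting back, with $t=\sum_j\bar u_j$, we get

$$1=r_i+\epsilon\max_s\big(t^2-(s-t)^2-\tfrac12\mathbf 1\{u_i\equiv s\}\big)+O(\epsilon^2).$$

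The maximum is attained at $s=t$. Therefore

$$r_i=1-\epsilon t^2+\tfrac\epsilon2\mathbf 1\{u_i\equiv t\}+O(\epsilon^2).$$

For small $\epsilon$, the points with $u_i\equiv t$ have strictly larger absolute residuals than all the others.

With probability $1/k-o(1)$, the training set has the following three properties:

- Its categories are distinct.
- Its categories sum to zero modulo $k$.
- Each residue occurs at most $\alpha N-1$ times.

For such a training set, every test point with a new category has $u_{n+1}\equiv t$. At most $\alpha N$ absolute residuals are then as large as its own, so it is not covered. The test category is new with probability at least $1-n^{-2}$, which proves Theorem 4. ∎
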